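# The Gaudin basis of multivariate Hahn polynomials by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev recently constructed an orthogonal basis of multivariate Hahn polynomials that diagonalizes the Gaudin operators. We give a short, self-contained proof of his theorem. After falling factorials are replaced by ordinary powers, each basis polynomial is a product of linear forms. Differentiating the product gives the eigenvalue equations, and multiplying it out gives the explicit formula. The same calculation proves his theorems for the Dirichlet and multinomial distributions.

## 1. The theorem

Fix integers $d,N\ge1$, positive numbers $\lambda_0,\dots,\lambda_d$ and distinct real numbers $\alpha_0,\dots,\alpha_d$. In the notation of [1], $\lambda_k=\kappa_k+1$. Write $|x|$ for the sum of the entries of a vector $x$, and put
$$(t)_m=t(t+1)\cdots(t+m-1),\qquad t^{\underline m}=t(t-1)\cdots(t-m+1)=(-1)^m(-t)_m .$$

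Let $x=(x_0,\dots,x_d)$. Let $\Pi_n$ be the space of real polynomials of degree at most $n$ on the hyperplane $|x|=N$, with $\Pi_{-1}=0$. Eliminating $x_0$ identifies them with polynomials in $x_1,\dots,x_d$. Up to a positive constant, the Hahn inner product is
$$\langle f,g\rangle=\sum_{x\in\mathbb N_0^{d+1},\ |x|=N}f(x)g(x)H(x),\qquad H(x)=\prod_{k=0}^d\frac{(\lambda_k)_{x_k}}{x_k!}.$$
Let $E_kf(x)=f(x+e_k)$, where $e_0,\dots,e_d$ is the standard basis. The *Gaudin operators* are
$$G_i=\sum_{j\ne i}\frac{L_{ij}}{\alpha_i-\alpha_j},\qquad L_{ij}=(x_i+\lambda_i)x_j(E_iE_j^{-1}-1)+(x_j+\lambda_j)x_i(E_jE_i^{-1}-1).$$
Their shifts preserve $|x|$, so they act on polynomials on the hyperplane.

Put $R(t)=\sum_{k=0}^d\lambda_k/(t-\alpha_k)$. A *solution* of the Bethe equations is a set $w=\{w_1,\dots,w_n\}$ of $n\ge0$ distinct complex numbers, different from the $\alpha_k$, such that
$$B_a:=R(w_a)+\sum_{b\ne a}\frac{2}{w_a-w_b}=0\qquad(a=1,\dots,n).$$
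Let $I_1,\dots,I_d$ be the bounded components of $\mathbb R\setminus\{\alpha_0,\dots,\alpha_d\}$, from left to right. A solution has *type* $\nu\in\mathbb N_0^d$ if $n=|\nu|$ and it has $\nu_k$ points in $I_k$ for each $k$.

Set
$$\mu_i(w)=\sum_{a=1}^n\frac{\lambda_i}{w_a-\alpha_i},\qquad v_{ak}=\frac{\alpha_k-\alpha_0}{w_a-\alpha_k},\qquad F(t)=\sum_{k=0}^d\frac{x_kE_k^{-1}}{t-\alpha_k}.$$
For $n\le N$ define
$$P_w=\frac{\prod_a(w_a-\alpha_0)}{N^{\underline n}}\;\bigl(F(w_n)\cdots F(w_1)\,1\bigr)\Big|_{|x|=N}. \tag{1}$$

In the coordinates $(x_1,\dots,x_d,N=|x|)$, $F$ is the operator (4.10) of [1], and (1) is its definition (4.12). That definition is printed with $(-N)_n$ in place of $N^{\underline n}$. The extra sign is a misprint, since the normalization and the explicit formula stated there both require $N^{\underline n}$.

**Theorem** (Iliev [1, Theorem 4.4]; part (a) is the classical Heine–Stieltjes theorem).

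**(a)** *For each $\nu\in\mathbb N_0^d$ there is exactly one solution $w^\nu$ of type $\nu$, and there are no other solutions.*

**(b)** *For a solution $w$ with $n\le N$ points,*
$$P_w(x)=\sum_A\frac{\prod_{k=1}^d(-x_k)_{m_k}}{(-N)_{|m|}}\prod_{a,k}v_{ak}^{A_{ak}}. \tag{2}$$
*Here $A$ runs over the $n\times d$ matrices with entries in $\{0,1\}$ and at most one $1$ in each row, and $m=(m_1,\dots,m_d)$ lists the column sums of $A$.*

**(c)** *For such a solution, $G_iP_w=\mu_i(w)P_w$ for $i=0,\dots,d$.*

**(d)** *For $0\le n\le N$, the polynomials $P_{w^\nu}$ with $|\nu|=n$ form an orthogonal basis of $\Pi_n\ominus\Pi_{n-1}$.*

## 2. Previous work and what is new

The only earlier proof of (b)–(d) that I know is Iliev's. It adapts Gaudin's Bethe ansatz [3] to certain $\mathfrak{gl}_2$-modules. The multinomial analogue was first proved in [2].

The contribution of this note is a simpler proof, which quotes no result beyond calculus and linear algebra. The two proofs compare as follows.

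| Task | Proof in [1] | Proof here |
|---|---|---|
| Eigenvalue equations | $\mathfrak{gl}_2$-modules, commutators of four generating functions, a Casimir element, two inductions | The product rule |
| Formula (2) | A third induction, with shifts in $N$ | Multiplying out $n$ linear forms |
| Bethe roots | Existence, uniqueness and location quoted from [4] | Existence proved directly; uniqueness and location follow from (d) |
| Orthogonality to lower degrees | A sum rule for the eigenvalues and a quoted spectral theorem for $\sum L_{ij}$ | The dimension count that also gives completeness |
| Dirichlet case | A limit $N\to\infty$ | The same product, restricted to the simplex |
| Multinomial case | A second Lie algebra, then [2] or another induction | Deleting one term |

The ideas used have classical sources.

- Differentiating a product of factors is the traditional way to construct ellipsoidal harmonics [5, Ch. XXIII]. Step 1 applies it to each Gaudin operator instead of the Laplacian.
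- With $y_k=z_k^2$, the products in Step 1 are generalized sphero-conal harmonics. Harnad and Winternitz [6] and Volkmer [7] obtain them by separating variables in sphero-conal coordinates, which we do not need. The paper [6] also relates them to the Gaudin model and counts Stieltjes polynomials by a dimension argument.
- The map in Step 2 is the standard umbral substitution, used for univariate Hahn polynomials in [8]. Closely related are the Karlin–McGregor generating function for multivariate Hahn polynomials (see [9]) and the duality between the Moran and Wright–Fisher models [10].
- Step 3 consists of Stieltjes's maximization and the usual Wronskian argument [4, §6.8]. The proof in [1] also relies on both, and on the symmetry of $L_{ij}$ checked in Step 4.

## 3. Proof

### Step 1. Differentiate a product of linear forms

In new variables $y=(y_0,\dots,y_d)$, with $\partial_k=\partial/\partial y_k$, put
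$$D_{ij}=y_iy_j(\partial_i-\partial_j)^2+(\lambda_iy_j-\lambda_jy_i)(\partial_i-\partial_j),\qquad D_i=\sum_{j\ne i}\frac{D_{ij}}{\alpha_i-\alpha_j}.$$
For a solution $w$, let
$$u_{ak}=\frac1{w_a-\alpha_k},\qquad \ell_a=\sum_{k=0}^du_{ak}y_k,\qquad \Phi=\ell_1\cdots\ell_n .$$
We show that $D_i\Phi=\mu_i(w)\Phi$.

We have $(\partial_i-\partial_j)\ell_a=u_{ai}-u_{aj}$, and for $j\ne i$ and $b\ne a$,
$$\frac{u_{ai}-u_{aj}}{\alpha_i-\alpha_j}=u_{ai}u_{aj},\qquad \frac{(u_{ai}-u_{aj})(u_{bi}-u_{bj})}{\alpha_i-\alpha_j}=\frac{u_{bi}u_{aj}-u_{ai}u_{bj}}{w_a-w_b}.$$
Both sides of the second identity equal $(\alpha_i-\alpha_j)u_{ai}u_{aj}u_{bi}u_{bj}$. The product rule therefore gives
$$\frac{D_{ij}\Phi}{(\alpha_i-\alpha_j)\Phi}=\sum_a\frac{u_{ai}u_{aj}(\lambda_iy_j-\lambda_jy_i)}{\ell_a}+y_iy_j\sum_{a\ne b}\frac{u_{bi}u_{aj}-u_{ai}u_{bj}}{(w_a-w_b)\,\ell_a\ell_b},$$
where the last sum is over ordered pairs.

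The right side vanishes for $j=i$, so we may sum it over all $j$. Since $\sum_ju_{aj}y_j=\ell_a$ and $\sum_ju_{aj}\lambda_j=R(w_a)$, we get
$$
\begin{aligned}
\frac{D_i\Phi}{\Phi}&=\sum_au_{ai}\Bigl(\lambda_i-\frac{y_iR(w_a)}{\ell_a}\Bigr)+y_i\sum_{a\ne b}\frac1{w_a-w_b}\Bigl(\frac{u_{bi}}{\ell_b}-\frac{u_{ai}}{\ell_a}\Bigr)\\
&=\mu_i(w)-y_i\sum_a\frac{u_{ai}B_a}{\ell_a}\;=\;\mu_i(w).
\end{aligned}\tag{3}
$$

### Step 2. Replace powers by falling factorials

Let $U$ be the linear map sending $\prod_ky_k^{m_k}$ to $\prod_kx_k^{\underline{m_k}}$. The identities
$$t\,(t-1)^{\underline m}=t^{\underline{m+1}},\qquad (t+1)^{\underline m}-t^{\underline m}=m\,t^{\underline{m-1}},\qquad t^{\underline{m+1}}=(t-m)\,t^{\underline m}$$
give, respectively,
$$U(y_kf)=x_kE_k^{-1}Uf,\qquad U(\partial_kf)=(E_k-1)Uf,\qquad U(|y|f)=(|x|-\deg f)\,Uf,$$
where $f$ is homogeneous in the third rule.

By the first rule, $U\Phi=F(w_n)\cdots F(w_1)1$. By the first two, with $S=E_iE_j^{-1}$,
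$$UD_{ij}=\bigl[x_ix_j(S-2+S^{-1})+\lambda_ix_j(S-1)+\lambda_jx_i(S^{-1}-1)\bigr]U=L_{ij}U .$$
Applying $U$ to $D_i\Phi=\mu_i(w)\Phi$ and restricting to $|x|=N$ proves **(c)**.

Next, $(w_a-\alpha_0)u_{ak}=1+v_{ak}$ and $v_{a0}=0$. Multiplying out gives
$$\prod_a(w_a-\alpha_0)\cdot\Phi=\prod_{a=1}^n\Bigl(|y|+\sum_{k=1}^dv_{ak}y_k\Bigr)=\sum_A|y|^{n-|m|}\,y^m\prod_{a,k}v_{ak}^{A_{ak}}, \tag{4}$$
where row $a$ of $A$ records the term chosen from the $a$-th factor, and $y^m=y_1^{m_1}\cdots y_d^{m_d}$. On $|x|=N$, the third rule gives
$$\frac{U\bigl(|y|^{n-|m|}y^m\bigr)}{N^{\underline n}}=\frac{(N-|m|)^{\underline{n-|m|}}}{N^{\underline n}}\prod_{k=1}^dx_k^{\underline{m_k}}=\frac{\prod_{k=1}^d(-x_k)_{m_k}}{(-N)_{|m|}}. \tag{5}$$
Together, (4) and (5) prove **(b)**. In particular, $\deg P_w\le n$ and $P_w(Ne_0)=1$.

### Step 3. Solutions exist and have different eigenvalues

*There is a solution of each type $\nu$.* On the compact box $\bar I_1^{\,\nu_1}\times\dots\times\bar I_d^{\,\nu_d}$, maximize the continuous function
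$$\prod_{a<b}(w_a-w_b)^2\prod_{a,k}\bigl((w_a-\alpha_k)^2\bigr)^{\lambda_k/2}.$$
The maximum is positive, so it is attained at an interior point with distinct coordinates. There the logarithmic derivative in $w_a$, which is $B_a$, vanishes.

*A solution is determined by $\mu(w)=(\mu_0(w),\dots,\mu_d(w))$.* Let $p(t)=\prod_a(t-w_a)$. Then $B_a=R(w_a)+p''(w_a)/p'(w_a)$, so the rational function $(p''+Rp')/p$ has no pole at any $w_a$. It vanishes at infinity. At $\alpha_i$ it has at most a simple pole, with residue $\lambda_ip'(\alpha_i)/p(\alpha_i)=-\mu_i(w)$. Hence
$$\frac{p''+Rp'}{p}=-\sum_{i=0}^d\frac{\mu_i(w)}{t-\alpha_i}. \tag{6}$$

Let $q$ be the monic polynomial of a solution, of any size, with the same $\mu$. By (6), the polynomial $W=p'q-pq'$ satisfies $W'+RW=0$. If $W\ne0$, then letting $t\to\infty$ in $tW'/W+tR=0$ gives $\deg W+|\lambda|=0$, which is impossible. So $W=0$, the ratio $p/q$ is constant, and $p=q$.

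### Step 4. Symmetry and counting

In $\langle L_{ij}f,g\rangle$, substitute $x=z+e_j$ in the first term of $L_{ij}$ and $x=z+e_i$ in the second. Since $(z_k+1)H(z+e_k)=(z_k+\lambda_k)H(z)$, the result is
$$-\sum_{z\in\mathbb N_0^{d+1},\ |z|=N-1}H(z)(z_i+\lambda_i)(z_j+\lambda_j)\bigl[f(z+e_i)-f(z+e_j)\bigr]\bigl[g(z+e_i)-g(z+e_j)\bigr]. \tag{7}$$
This is symmetric in $f$ and $g$, so each $G_i$ is symmetric.

Choose one solution $w^\nu$ of each type. By (c) and Step 3, the real polynomials $P_{w^\nu}$ with $|\nu|\le N$ have distinct joint eigenvalues, so they are pairwise orthogonal. They have positive norm because $P_{w^\nu}(Ne_0)=1$.

For each $n\le N$, those with $|\nu|\le n$ lie in $\Pi_n$, and there are $\binom{n+d}{d}=\dim\Pi_n$ of them. They therefore form an orthogonal basis of $\Pi_n$. Comparing $n$ with $n-1$ proves **(d)**.

Finally, let $w$ be any complex solution, with $n$ points. The Bethe equations do not involve $N$, so we may take $N\ge n$. By Step 2, $P_w$ is a nonzero joint eigenvector in the complex span of the $P_{w^\nu}$. Hence $\mu(w)=\mu(w^\nu)$ for some $\nu$, and $w=w^\nu$ by Step 3. This proves **(a)**. $\blacksquare$

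## 4. The Dirichlet and multinomial cases

**Corollary 1** ([1, Theorem 5.3]). *On the simplex $\{y_k\ge0,\ |y|=1\}$ take the weight $\rho=\prod_{k=0}^dy_k^{\lambda_k-1}$. For $w=w^\nu$ put*
$$Q_\nu=\prod_{a=1}^{|\nu|}\Bigl(1+\sum_{k=1}^dv_{ak}y_k\Bigr)=\sum_Ay^m\prod_{a,k}v_{ak}^{A_{ak}}.$$
*Then $D_iQ_\nu=\mu_i(w^\nu)Q_\nu$. For every $n\ge0$, the $Q_\nu$ with $|\nu|=n$ form an orthogonal basis of the space of orthogonal polynomials of degree $n$.*

*Proof.* The derivative $\delta=\partial_i-\partial_j$ is tangent to $|y|=1$. So the eigenvalue equations and the expansion are the restrictions of (3) and (4).

We have $\rho D_{ij}f=\delta(y_iy_j\rho\,\delta f)$, and $y_iy_j\rho$ vanishes at both ends of each interior chord parallel to $e_i-e_j$. Integration by parts along these chords gives
$$\int(D_{ij}f)\,g\,\rho=-\int y_iy_j(\delta f)(\delta g)\,\rho .$$
So each $D_i$ is symmetric, and the count in Step 4 applies. $\blacksquare$

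For the multinomial distribution, let $|\lambda|=1$, take the weight $H(x)=\prod_k\lambda_k^{x_k}/x_k!$, and form the $G_i$ from
$$L_{ij}=\lambda_ix_j(E_iE_j^{-1}-1)+\lambda_jx_i(E_jE_i^{-1}-1).$$
The function $R$ runs from $+\infty$ to $-\infty$ on each $I_j$, and its numerator has degree $d$. So its zeros $t_1,\dots,t_d$ are real and simple. Put $\omega_{kj}=(\alpha_0-\alpha_k)/(t_j-\alpha_k)$.

**Corollary 2** ([1, Theorem 6.2]; see also [2]). *For $|\nu|\le N$ let*
$$K_\nu(x)=\sum_A\frac{\prod_j(-\nu_j)_{c_j}\prod_k(-x_k)_{m_k}}{(-N)_{|m|}}\prod_{k,j=1}^d\frac{\omega_{kj}^{A_{kj}}}{A_{kj}!},$$
*summed over the $d\times d$ matrices $A$ with entries in $\mathbb N_0$ and total at most $N$, with row sums $m_k$ and column sums $c_j$. These polynomials form an orthogonal basis of $\Pi_N$, and*
$$G_iK_\nu=\Bigl(\sum_{j=1}^d\frac{\lambda_i\nu_j}{t_j-\alpha_i}\Bigr)K_\nu .$$

*Proof.* Delete the second-order term of $D_{ij}$. Then $UD_{ij}=L_{ij}U$ holds for the new $L_{ij}$. The sums over $a\ne b$ disappear from Step 1, so (3) holds whenever every $R(w_a)=0$, with repetitions allowed.

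Let $w$ list each $t_j$ exactly $\nu_j$ times. The product in (4) is then
$$\prod_{j=1}^d\Bigl(|y|-\sum_{k=1}^d\omega_{kj}y_k\Bigr)^{\nu_j}.$$
Expanding it by the multinomial theorem and applying (5) gives $P_w=K_\nu$. This proves the eigenvalue equations.

Equation (6) now holds without the term $p''$, because the simple poles of $p'/p=\sum_j\nu_j/(t-t_j)$ lie at zeros of $R$. So the eigenvalues determine $p'/p$, and hence $\nu$. Formula (7) holds with $\lambda_i\lambda_j$ in place of $(z_i+\lambda_i)(z_j+\lambda_j)$. The count in Step 4 completes the proof. $\blacksquare$
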